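\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Exact limits on the fluorescence spectra of a classically driven two-level atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly a classical field, with arbitrary modulation and
statistics, can concentrate the fluorescence of a two-level atom in frequency.
For a Lorentzian filter of any width we find the greatest possible transmitted
power. It is attained by a noiseless resonant laser, which remains optimal at
fixed fluorescence intensity over a wide range of parameters. The equivalent
width of the incoherent spectrum is never below half the natural value, and
this limit is also sharp. Arbitrarily weak squeezing, over any fraction of the
solid angle, yields spectra that no classical field can reproduce.
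\end{abstract}
\maketitle

A squeezed vacuum makes the Mollow triplet of a two-level atom sensitive to the
phase of the driving laser, and can narrow its central peak below the natural
width \cite{CLW}. Zhou and Swain \cite{ZS} showed that the phase dependence can
be imitated by adding a weak, broadband, Gaussian classical field to a strong
laser. Their perturbative spectra contain no subnatural lines. This leaves open
what other classical fields can do, and the linewidth alone cannot settle the
matter. Slow classical noise is scattered into arbitrarily narrow lines, and
even the incoherent spectrum becomes subnatural in a weak laser field
\cite{Mollow,RC}.

In this paper we treat all classical fields at once, without perturbation
theory, by asking how much fluorescence can be sent through a filter of given
width. We obtain the exact maximum for every width, a sharp bound at fixed
total intensity, and a sharp limit on the narrowing of the incoherent spectrum.
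The first two refer to the whole measured spectrum, and require no knowledge of
the field. It follows that the in-phase central peak of Ref.~\cite{ZS} cannot
be improved upon by any saturating classical field, and that the imitation of
squeezing fails however weak the squeezing is.

The squeezed-vacuum triplet has been observed with a superconducting artificial
atom \cite{Toyli}. Similar narrowing is predicted when extra atomic levels
\cite{LCZ} or measurement feedback \cite{Wiseman} are employed. Both lie outside
the class considered here. Within that class, spectra have been calculated for
particular models of laser noise \cite{Avan,ZS}, and shaped by pulse sequences
and optimized modulation \cite{Fotso,Lukin}. Pulse control of an absorption line
has recently been demonstrated \cite{Unter}.

The closest general result known to us is that of Sauer, Gneiting and
Buchleitner \cite{Sauer}, who used the balance of purity to optimize the
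coherence of a decaying two-level system over control Hamiltonians. That is a
one-time quantity, which governs our problem only for a filter of zero width.
Recent finite-frequency inequalities \cite{Gu} constrain a different quantity,
the ratio of response to noise. To reach the two-time correlation we combine the
purity balance with the method of storage, or auxiliary, functions
\cite{Willems}, in which a time average is bounded by adding a total derivative.

We consider an atom damped by the ordinary vacuum. In a frame rotating at the
centre frequency of the filter,
\begin{equation}
\dot\rho=-\tfrac{i}{2}[\bm\Omega(t)\cdot\bm\sigma,\rho]
+\gamma(2\sigma_-\rho\sigma_+-\sigma_+\sigma_-\rho-\rho\sigma_+\sigma_-).
\label{me}
\end{equation}
The real vector $\bm\Omega(t)$ contains both field quadratures and the
detuning. It may be any locally integrable function, or any random process with
such realizations that is not influenced by the atom. The model of
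Ref.~\cite{ZS} is included for all parameter values. White-noise reservoirs and
pure dephasing are limits of such fields, and inherit the bounds. We set
$\gamma=1$.

A Lorentzian filter of half-width $\lambda$ and unit peak transmission passes
the power
\begin{equation}
P=\overline{\lambda\re\int_0^t dt'\,e^{-\lambda(t-t')}
\langle\sigma_+(t)\sigma_-(t')\rangle}.
\end{equation}
The bar denotes the ensemble and long-time average, taken along a subsequence
of times if necessary. The total intensity is $\bar n/2$, where
$n=2\langle\sigma_+\sigma_-\rangle$. Replacing $\sigma_\pm$ by
$\sigma_\pm-\langle\sigma_\pm\rangle$ in each realization defines the
incoherent parts $P_{\rm inc}$ and $I_{\rm inc}$ of the transmitted power and
the intensity. We write
\begin{equation}
\beta=1+\lambda,\qquad m=2+\lambda,\qquad K=\beta m,\qquad
\Delta(n)=K(1-n)+2n .
\end{equation}
When atom, filter and a monochromatic laser of Rabi frequency $\Omega$ are all
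resonant, $n=\Omega^2/(2+\Omega^2)$, and the Mollow spectrum \cite{Mollow}
gives
\begin{equation}
P_M(n)=\frac n2-\frac{mn^2}{2\beta\Delta(n)} .
\label{PM}
\end{equation}

Our first result is that, for every classical field and every $\lambda>0$,
\begin{equation}
P\le P_{\max}=\frac{\beta^2}
{2\left[1+\sqrt{1+\lambda\beta(\lambda+3)/m}\,\right]^2} .
\label{R1}
\end{equation}
This is the maximum of $P_M$ on $[0,1]$, so the bound is attained. The second
result takes the intensity into account. Let $n_1=m/(m+2)$ and
$n_2=K/(K+\lambda)$, the latter always exceeding $0.85$. Then
\begin{equation}
P\le P_M(\bar n)\quad\text{if}\quad
\begin{cases}
n_1\le\bar n\le n_2\ \text{ or }\ \bar n=1, & \lambda>0,\\
0\le\bar n\le n_2, & 0<\lambda\le\frac12 .
\end{cases}
\label{R2}
\end{equation}
Values $\bar n>1$ do not occur. For $\lambda\le\frac12$ and $n_2<\bar n<1$ we
prove the weaker bound $P\le P_M(\bar n)+\lambda^2/(32\beta)$. The third result
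holds for every field and every $\lambda>0$, with the best possible constant:
\begin{equation}
P_{\rm inc}\le\left(1-\beta^{-2}\right)I_{\rm inc}.
\label{R3}
\end{equation}

To derive these results we fix one realization of the field. We write
$f_1\lesssim f_2$ if $\int_0^T(f_1-f_2)\,dt$ is bounded above by a constant
independent of $T$ and of the field, and $f_1\simeq f_2$ if this holds in both
directions. Such relations become exact inequalities and equalities on
averaging. The Bloch vector obeys
\begin{equation}
\dot{\bm r}=\bm\Omega\times\bm r-\Gamma\bm r-2\bm e_3,\qquad
\Gamma={\rm diag}(1,1,2).
\end{equation}
Its homogeneous propagator $U(t,t')$ is real, with norm at most $e^{-(t-t')}$.
The averages are therefore independent of the initial state, and we take
$\bm r(0)=0$. At each instant we choose axes $\bm e_1,\bm e_2$, rotated through
an angle $\varphi$ about $\bm e_3$, such that $\bm r=x\bm e_1+z\bm e_3$ with
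$x\ge0$. Thus $n=1+z$ lies in $[0,2]$. We define
\begin{equation}
R=|\bm r|,\quad \nu=\sqrt{1-R^2},\quad u=\frac n\nu,\quad
\Theta=\frac{(n-\nu)^2}{\nu},\quad J=n^2+\beta\nu^2 .
\end{equation}
The field does not change the purity directly, and
$\dot\nu=\nu(u^2-1)$ with $0<\nu\le1$. The derivatives of $\nu^2$, $\nu^3$,
$\nu$ and $\ln\nu$ give, respectively,
\begin{equation}
n^2\simeq\nu^2,\qquad \nu n^2\simeq\nu^3,\qquad
n\simeq\nu-\Theta/2,\qquad u^2-1\lesssim0 .
\label{pur}
\end{equation}
In particular, for any constant $n_0$,
\begin{equation}
(n-n_0)^2\simeq(\nu-n_0)^2+n_0\Theta .
\label{var}
\end{equation}
Also $J\simeq mn^2$ and $x^2=2n-n^2-\nu^2\simeq2n-2n^2$. Hence $\bar n\le1$ and
$I_{\rm inc}=\overline{n^2}/2$.

Let $\bm\epsilon=e^{-i\varphi}(\bm e_1-i\bm e_2)$ be the fixed vector for which
$\sigma_-=\bm\epsilon\cdot\bm\sigma/2$. By the quantum regression theorem, the
incoherent correlation is
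$\bm\epsilon^*\cdot U(t,t')\bm C(t')/4$, where
\begin{equation}
\bm C=e^{-i\varphi}\left[(n-x^2)\bm e_1-in\bm e_2-nx\bm e_3\right].
\end{equation}
The coherent correlation has modulus $x(t)x(t')/4\le[x^2(t)+x^2(t')]/8$.
Therefore
\begin{equation}
4P\le\overline{x^2}+4P_{\rm inc},\qquad
4P_{\rm inc}=\lambda\,\overline{\re\bm\epsilon^*\cdot\bm w},\qquad
\bm w=\int_0^t dt'\,e^{-\lambda(t-t')}U(t,t')\bm C(t').
\label{split}
\end{equation}
Since $(n-x^2)^2+n^2x^2=n^2-\nu^2x^2$, the component of $\bm C$ along any real
unit vector has modulus at most $n$. It follows that
$|\bm e_2\cdot\bm w|\le\int_0^tdt'\,e^{-\beta(t-t')}n(t')\simeq n/\beta$.

We apply this estimate to a fraction $1-s$ of the second quadrature, where
$0<s\le1$ is a constant. The remainder is described by
$\bm\epsilon_s=e^{-i\varphi}(\bm e_1-is\bm e_2)$ and the adjoint vector
\begin{equation}
\bm y(t)=\int_t^\infty dt'\,e^{-\lambda(t'-t)}U^{T}(t',t)\bm\epsilon_s(t')
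\equiv e^{-i\varphi}(y_1\bm e_1-iy_2\bm e_2+y_3\bm e_3).
\end{equation}
Its complex components satisfy $|y_j|\le1/\beta$ and $|\bm y|^2\le2/\beta^2$,
and it obeys
$\dot{\bm y}=\bm\Omega\times\bm y+(\Gamma+\lambda)\bm y-\bm\epsilon_s$. The
derivative of $\bm y^*\cdot\bm w$ is
$\bm y^*\cdot\bm C-\bm\epsilon_s^*\cdot\bm w$, so that
\begin{equation}
\re\bm\epsilon^*\cdot\bm w\lesssim O+\frac{(1-s)n}{\beta},\qquad
O=\re\bm y^*\cdot\bm C=\re[\nu^2y_1+n(\chi+y_2)],
\label{O}
\end{equation}
with $\chi=zy_1-xy_3$.

The unknown field is eliminated by the storage function
\begin{align}
2Q&=|\bm y|^2-|\bm r\cdot\bm y|^2+ik\,\bm r\cdot(\bm y^*\times\bm y)\nonumber\\
&=\nu^2(|y_1|^2+|y_3|^2)+|\chi|^2+|y_2|^2+2k\re y_2^*\chi ,
\end{align}
where $k$ is a real constant. It is bounded, so $\dot Q\simeq0$. It is also
invariant under a common rotation of $\bm r$ and $\bm y$, so $\dot Q$ does not
contain $\bm\Omega$. We may therefore evaluate $\dot Q$ on frozen axes, using
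\begin{equation}
\dot x=-x,\quad \dot z=-2n,\quad \dot y_1=\beta y_1-1,\quad
\dot y_2=\beta y_2-s,\quad \dot y_3=my_3,\quad
\dot\chi=\beta\chi-2ny_1-z .
\label{rules}
\end{equation}
With $g=\beta\chi-ny_1$ and $Y=\beta y_2$, the result is
\begin{align}
\beta\dot Q={}&\lambda J|y_1|^2+|g|^2+\beta J|y_3|^2+|Y|^2\nonumber\\
&+\re\left[2kY^*g-\beta\nu^2y_1-\beta(z+ks)\chi-(s+kz)Y\right].
\label{Qdot}
\end{align}

The simplest choice, $s=k=1$, yields (\ref{R3}). Put $q=g+Y$. Then
$\beta O=\re(Jy_1+nq)$ and
$\beta\dot Q\ge\lambda J|y_1|^2+|q|^2-\beta O$. Subtracting $\beta^2\dot Q$
from $\beta(\beta+2)O$ gives
\begin{align}
\beta(\beta+2)O&\lesssim J(2m|y_1|-\beta\lambda|y_1|^2)+2mn|q|-\beta|q|^2
\nonumber\\
&\le\frac{(2m-\lambda)J+m^2n^2}{\beta}\simeq\frac{2m(\beta+2)n^2}{\beta},
\end{align}
because the coefficient of $J$ increases on $0\le|y_1|\le1/\beta$. Thus
$P_{\rm inc}\le\lambda mI_{\rm inc}/\beta^2$, which is (\ref{R3}). For the
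Mollow spectrum, (\ref{PM}) gives $P_{\rm inc}/I_{\rm inc}=1-m/(\beta\Delta)$,
which tends to the bound as $n\to0$.

For the total power we use the tangents to the concave function $4P_M$,
\begin{equation}
L_h(n)=2n-\frac{4hn}{\beta}+\frac{2h^2\Delta(n)}{K}
=4P_M(n)+\frac{2[h\Delta(n)-mn]^2}{K\Delta(n)} .
\label{L}
\end{equation}
The point of contact is $n_0=Kh/[m+(K-2)h]$. It equals $n_1$, $n_2$ and $1$ for
$h=\frac12$, $1$ and $m/2$. We shall prove that
\begin{equation}
4P\le L_h(\bar n)
\label{tan}
\end{equation}
for every field in three cases: (i) $\frac12\le h\le1$ and any $\lambda$; (ii)
$0<h\le\frac12$ and $\lambda\le\frac12$; (iii) $h=m/2$ and $\lambda\le\frac12$.

In the first two cases we set $b=1-2h$, take for $s$ the positive root of
$s^2=n_0s+(1-n_0)b^2$, and put $k=b/s$. Then $|b|\le s\le1$. We also define
$c$, $d$ and $v$ by
\begin{equation}
c=s^2-b^2=n_0(s-b^2),\qquad n=n_0(1+d),\qquad Y=s(1+v).
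\end{equation}
By (\ref{split}) and (\ref{O}), $4P$ is at most the average of $x^2+\lambda G$,
where $G=O+(1-s)n/\beta-\dot Q$. From (\ref{Qdot}),
\begin{align}
\beta G={}&2\re\left[(J-hn)y_1+(n-h-kY)^*g\right]
-\lambda J|y_1|^2-|g|^2-\beta J|y_3|^2\nonumber\\
&+(n+s+kz)\re Y-|Y|^2+(1-s)n .
\end{align}
Let $W=\beta-\lambda n$ and $X=n(2\beta-\lambda n)$. The definitions imply
\begin{equation}
Wy_1+g+\beta xy_3=0,\qquad \beta x^2=X-J,\qquad
\lambda X=\beta^2-W^2=\beta^2(m^2-2\lambda n)-(K-\lambda n)^2 .
\label{alg}
\end{equation}
In particular $\lambda J\le\lambda X\le\beta^2$. We subtract the vanishing
quantity $2\re\Pi^*(Wy_1+g+\beta xy_3)$ from $\beta G$ and maximize over $y_1$,
$g$ and $y_3$ independently. The first line of $\beta G$ is then at most
\begin{equation}
\frac{|J-hn-\Pi W|^2}{\lambda J}+|n-h-kY-\Pi|^2+\frac{X-J}{J}|\Pi|^2 .
\end{equation}
We choose $\Pi=(J\theta-hnW)/\beta^2$, where
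$\theta=\beta-\lambda(h+kY)=\tau-\lambda bv$ and $\tau=1+\lambda h$. This gives
\begin{equation}
\beta G\le\frac{(J-hn)^2}{\lambda J}-\frac{|J\theta-hnW|^2}{\lambda\beta^2J}
+n^2+h^2+(s-b)n\re v-c(\re v+|v|^2).
\label{G}
\end{equation}
It is convenient to introduce
\begin{equation}
V=\frac{\tau J-hn(K-\lambda n)}{\beta},\qquad
B=V-\frac{\lambda bJv}{\beta},\qquad
E=\frac{n^2}{J}-\frac1m=\frac{\beta(u^2-1)}{m(u^2+\beta)} .
\end{equation}
Inserting $J\theta-hnW=\beta B+\beta^2hn$ in (\ref{G}), we find
$\lambda\beta G\le J+\lambda n^2+\beta[L_h(n)-2n]+\Psi$, where
\begin{equation}
\Psi=A-\frac{|B|^2}{J}+\lambda c\,(d\re v-|v|^2),\qquad
A=h^2(m^2-2\lambda n)E .
\label{Psi}
\end{equation}
Since $J+\lambda n^2\simeq2\beta n^2$, we have
$x^2+\lambda G\lesssim L_h(n)+\Psi/\beta$. It remains to show that
$\Psi\lesssim0$.

The term $A$ is controlled by the purity balance. We have
$E=\beta(u^2-1)/m^2-JE^2/(\beta\nu^2)$ and $n(u^2-1)\ge\nu(u^2-1)\simeq0$. With
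the last relation of (\ref{pur}), these give
\begin{equation}
A\lesssim-S,\qquad S=\frac{h^2(m^2-2\lambda n)JE^2}{\beta\nu^2}\ge0 .
\label{S}
\end{equation}

In case (i), where $-1\le b\le0$, we need three further relations:
\begin{equation}
A-\frac{V^2}{J}\simeq h^2\Big(\frac{\lambda XE}{\beta^2}-md^2\Big),\qquad
XE\lesssim\frac{\beta^2d^2}{m},\qquad Vd\gtrsim-\beta hd^2 .
\label{three}
\end{equation}
For the first, let $Z=m\tau+\lambda h=Kh/n_0$. Expanding $V^2/J$ and using
$J\simeq mn^2$ gives
$\beta^2V^2/J\simeq(Zn-Kh)^2/m+h^2(K-\lambda n)^2E$. Here $Zn-Kh=Khd$, and
(\ref{alg}) completes the step. For the second, $u^2/(u^2+\beta)$ is
increasing, so $n^2E\ge\beta\nu^2(u^2-1)/m^2\simeq0$. Moreover
\begin{equation}
nE-\frac{\beta\nu(u^2-1)}{m^2}
=\frac{\beta\Theta}{m^2}\,\frac{\beta+\lambda u-u^2}{u^2+\beta}
\le\frac{\beta\Theta}{2m}.
\end{equation}
Hence $XE\lesssim\beta^2\Theta/m$, while $\Theta\lesssim n_0d^2\le d^2$ by
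(\ref{var}). For the third, we write
$\beta V=Zn(n-n_0)-\beta\tau(n^2-\nu^2)$. From (\ref{pur}),
$n^3\simeq\nu^3+(n+\nu/2)\nu\Theta$ and
$(n^2-\nu^2)(n-n_0)\simeq(n+\nu)\nu\Theta$. Therefore
\begin{equation}
\beta n_0Vd\simeq Z\nu(\nu-n_0)^2+(Z-\beta\tau)n\nu\Theta
-\tfrac12\left[(2\beta\tau-Z)\nu^2+Khn_0\right]\Theta .
\end{equation}
The first two terms are nonnegative. For $\frac12\le h\le1$ we have
$0\le2\beta\tau-Z=\lambda(1-h+\lambda h)\le\lambda\beta h$. The last term is
thus at least $-\beta^2h\Theta\gtrsim-\beta^2hn_0d^2$, as required.

We now insert $|B|^2\ge2\varrho V\re B-\varrho^2V^2$, with $\varrho=c/(2h)$,
into (\ref{Psi}) and maximize over $v$:
\begin{align}
\Psi&\le A-(2\varrho-\varrho^2)\frac{V^2}{J}
+\frac{\lambda c}{4}\Big(d+\frac{bV}{\beta h}\Big)^2\nonumber\\
&\le A-\mu\frac{V^2}{J}+\frac{\lambda cd^2}{4}+\frac{\lambda cb\,Vd}{2\beta h},
\qquad \mu=\frac{c(4h-1)}{4h^2}.
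\end{align}
The second line uses $\lambda J\le\beta^2$ and $c+b^2\le1$. Note that
$0\le\mu\le1$. By (\ref{three}), the last two terms together are
$\lesssim\lambda c(1+2|b|)d^2/4=\mu\lambda h^2d^2$. Applying the rest of
(\ref{three}), and then (\ref{S}), we obtain
\begin{equation}
\Psi\lesssim(1-\mu)A-\mu h^2(2-\lambda/m)d^2\lesssim0 ,
\end{equation}
which proves case (i).

In case (ii), where $0\le b<1$, we start from the identity
\begin{equation}
hd-\frac{\lambda bnv}{\beta}=\frac{nB}{J}+\frac{h(K-\lambda n)E}{\beta}.
\end{equation}
By (\ref{alg}), the last term has modulus at most $(S\beta\nu^2/J)^{1/2}$. As
$n^2+\beta\nu^2=J$, the Cauchy--Schwarz inequality bounds the squared modulus
of the right-hand side by $|B|^2/J+S$. With (\ref{S}), this gives
\begin{equation}
\Psi\lesssim\lambda c\,(d\re v-|v|^2)-|hd-\lambda bnv/\beta|^2 .
\label{II}
\end{equation}
An imaginary part of $v$ only lowers this expression. For real $v$ it can be
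positive only if $v=\xi d$ with $0<\xi<1$. Now $|Y|\le1$ implies $bv\le1-b$.
Also $n\xi=n_0(\xi+v)$ and $n_0\le\beta h$. For $\lambda\le\frac12$, therefore,
\begin{equation}
h-\frac{\lambda bn\xi}{\beta}\ge\frac h2\left[\xi+(1+b)(1-\xi)\right]
\ge h\sqrt{(1+b)\xi(1-\xi)} .
\end{equation}
The right-hand side of (\ref{II}) is then nonpositive provided that
$c\le2h^2(1+b)=h(1-b^2)$. Since $c=n_0(s-b^2)$ and $n_0\le3h/2$, this holds if
$s\le(2+b^2)/3$. A larger $s$ would require $n_0>(4-b^2)/6\ge\frac12$, by the
equation defining $s$. That would force $h>\frac13$, $b<\frac13$ and hence
$n_0>\frac{35}{54}$, contradicting $n_0\le n_1\le\frac59$. Case (ii) follows.

Case (iii) concerns saturation. We take $s=1$ and the invariant storage
function
$Q_1=\frac12(1+\beta\lambda R^2/2)|\bm y|^2-\beta\re y_2^*\chi$. With
$a=y_1+y_2$ and $G_1=O-\dot Q_1$, the rules (\ref{rules}) give
\begin{align}
G_1={}&(2-\lambda z)\re a-\beta(1-\lambda z)|a|^2-x^2\re y_1\nonumber\\
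&+x\re y_3^*(\lambda-z-2\beta Y)-(m-\beta\lambda z)|y_3|^2\nonumber\\
&+\tfrac12\beta\lambda\left[R^2(\re a-\lambda|\bm y|^2-|y_3|^2)
+z^2|\bm y|^2\right].
\label{G1}
\end{align}
As $\bm y$ is bounded, $G_1\le1/\beta+{\rm const}\times R$ for any fixed
$\lambda$. Furthermore $\overline{x^2}\le\overline{R^2}\le1-\bar n^2$. Hence
\begin{equation}
P\le\frac{\lambda}{4\beta}+{\rm const}\times\sqrt{1-\bar n^2},
\label{sat}
\end{equation}
which establishes (\ref{R2}) at $\bar n=1$.

To obtain the tangent itself for $\lambda\le\frac12$, put $\alpha=\beta a-1$
and $\ell=1-\re Y\ge0$. Then $|1+\alpha|\le2$ and $|Y|^2\ge1-2\ell$. The
quantity $\Lambda=|\lambda-2\beta Y|$ satisfies $\Lambda\le\frac72$ and
$\Lambda^2\le m^2+4\beta\lambda\ell$. Also $m-\beta\lambda\ge\frac74$ and
$\beta\lambda/m\le\frac3{10}$. The three lines of (\ref{G1}) are bounded,
respectively, by
\begin{align}
&\left[1-|\alpha|^2+2\lambda|z\alpha|-x^2(\re\alpha+\ell)\right]/\beta,
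\nonumber\\
&\frac{x^2(\Lambda+|z|)^2}{4(m-\beta\lambda|z|)}
\le x^2\Big(\frac m4+\frac{\beta\lambda\ell}{m}+\frac{17}{10}|z|\Big),
\nonumber\\
&x^2\Big[\frac\lambda2(1+\re\alpha)-\frac{\lambda^2(1-2\ell)}{2\beta}\Big]
+\frac56z^2 .
\end{align}
In their sum, $x^2\ell$ has the negative coefficient
$\beta\lambda/m+(\lambda^2-1)/\beta$. Dropping this term and maximizing over
$\alpha$ gives
\begin{equation}
G_1\le\frac1\beta+\Big(\frac m4+\frac{\lambda}{2\beta}\Big)x^2
+\frac{[2\lambda|z|+(1-\beta\lambda/2)x^2]^2}{4\beta}
+\frac56z^2+\frac{17}{10}x^2|z| .
\end{equation}
From (\ref{var}) with $n_0=1$ we have $x^4\le4(1-\nu)^2\lesssim4z^2$, and so
$x^2|z|\le x^4/4+z^2\lesssim2z^2$. The last three terms are thus
$\lesssim[\beta(2-\lambda)^2/4+\frac56+\frac{17}5]z^2$. Since
$\beta(2-\lambda)^2\le4$, this coefficient is less than $\frac{21}4$, which in
turn is less than $m^2/(2\lambda)-1/\beta$. Using $x^2/2+z^2\simeq1-n$, we
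arrive at
\begin{equation}
x^2+\lambda G_1\lesssim\frac\lambda\beta
+\Big(\frac{m^2}{2}-\frac\lambda\beta\Big)\Big(\frac{x^2}2+z^2\Big)
\simeq L_{m/2}(n).
\end{equation}
This completes the proof of (\ref{tan}).

The stated results now follow. The slope of $L_h$ is positive at $h=\frac12$
and negative at $h=1$. It vanishes in between, at
$h=\beta/[1+\sqrt{1+\lambda\beta(\lambda+3)/m}\,]$, where case (i) reads
$P\le h^2/2$. This is (\ref{R1}). Choosing $n_0=\bar n$ in cases (i) and (ii)
gives the rest of (\ref{R2}), the value $\bar n=0$ being trivial. For
$n_2<\bar n<1$ and $\lambda\le\frac12$, the number $m\bar n/\Delta(\bar n)$
lies within $\lambda/4$ of either $1$ or $m/2$, and $\Delta(\bar n)\le m$. By
(\ref{L}), the nearer tangent gives $P\le P_M(\bar n)+\lambda^2/(32\beta)$.

The meaning of (\ref{R3}) is seen on letting $\lambda\to0$. The ratio
$P_{\rm inc}/\lambda$ then tends to the incoherent spectrum
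$F_{\rm inc}(\omega)$ at the filter frequency, normalized to the area
$\pi I_{\rm inc}$. Restoring $\gamma$, we have at every frequency
\begin{equation}
F_{\rm inc}(\omega)\le2I_{\rm inc}/\gamma .
\end{equation}
The equivalent width, or area divided by peak height, is therefore at least
$\pi\gamma/2$, half that of the natural line. The squared Lorentzian of
weak-field fluorescence \cite{Mollow}, whose narrowing Rice and Carmichael
\cite{RC} traced to squeezing of the emitted light, has exactly this width. No
modulation or noise can reduce it further.

We next compare the classical limits with an atom in a broadband reservoir of
photon number $N$ and two-photon correlation $M$ \cite{CLW}. At the two
principal phases of a resonant laser, the dipole quadrature along $\bm\Omega$
decays at the rate $\gamma_2=1+2N\mp2|M|$ and the other at
$\gamma_1=1+2N\pm2|M|$. The inversion decays at $\gamma_3=\gamma_1+\gamma_2$.
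These rates replace the entries of $\Gamma$, and the regression theorem gives
\begin{equation}
4P=\frac{\lambda n}{\lambda+\gamma_2}
+\frac{\lambda n(\lambda+\gamma_3)+m[2-\gamma_3(1-n)]}
{(\lambda+\gamma_1)(\lambda+\gamma_3)+\Omega^2},\qquad
1-n=\frac{2\gamma_1}{\gamma_1\gamma_3+\Omega^2}.
\label{sq}
\end{equation}
For $N=M=0$ this reduces to (\ref{PM}).

As $\Omega\to\infty$ we have $n\to1$ and $P\to\lambda/[4(\lambda+\gamma_2)]$.
At the favourable phase, this exceeds the classical limit (\ref{sat}) precisely
when $|M|>N$, that is, for every nonclassical reservoir of this family. For
example, $\gamma_2=\frac12$ is close to the narrowing reported in
Ref.~\cite{Toyli}. With $\lambda=\frac12$ it gives $P=\frac18$, against the
classical limit $\frac1{12}$. The central peak of Ref.~\cite{ZS} has weight
$\frac14$ and, when the two fields are in phase, the natural width. It
transmits $\lambda/(4\beta)$, and so lies exactly on the classical boundary.

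A violation also occurs at moderate driving, for the opposite phase. Suppose
that modes carrying a fraction $\eta>0$ of the atomic decay are ideally
squeezed, so that $N=\eta N_0$ and $|M|=\eta\sqrt{N_0(N_0+1)}$. Take the phase
that broadens the central peak, and hold $n=\Omega_0^2/(2+\Omega_0^2)$ fixed.
For small $N_0$, (\ref{sq}) becomes
\begin{equation}
P=P_M(n)+\frac{n\eta\sqrt{N_0}}{2}\,
\frac{K^2(m+\Omega_0^2)-\lambda(K+\Omega_0^2)^2}{\beta^2(K+\Omega_0^2)^2}
+\mathcal O(N_0).
\end{equation}
The numerator is concave in $\Omega_0^2$. It is positive at $\Omega_0^2=0$ and
at $\Omega_0^2=2K/\lambda$, and hence throughout $0<n\le n_2$. This range
contains the maximum of $P_M$. Thus even the unconditional limit (\ref{R1}) is
exceeded, for every filter width and every $\eta$, by all sufficiently weak
squeezing. The excess is proportional to $\eta$, so a small solid angle makes
it harder to measure but does not remove it.

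In conclusion, we have found the greatest power that a classically driven
two-level atom can emit into a Lorentzian window of any width, and the least
equivalent width of its incoherent spectrum. At fixed intensity the Mollow
spectrum is optimal throughout the ranges (\ref{R2}). We have not proved its
exact optimality outside them, where the tangent bounds (\ref{tan}) still
apply. Classical noise can make the triplet depend on phase, but it cannot
carry the spectrum past these limits. For an atom with known $\gamma$ and in
the absence of feedback, a calibrated spectrum that exceeds them shows that the
illumination is nonclassical.

\end{document}
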